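\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}{\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bI}{{\mathbb I}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\ch}{{\mathfrak h}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Evol}{Evol}
\DeclareMathOperator{\evol}{evol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
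\begin{document}
\begin{center}
{\bf\Large {\boldmath$L^1$}-regular Lie subgroups of\\[1.5mm]
real analytic diffeomorphism groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
By a theorem of Gl\"ockner, the group $\Diff^\omega(M)$ of real analytic
diffeomorphisms of a compact manifold is $L^1$-regular. We extend this
result to subgroups. Each closed Lie algebra of real analytic vector fields
which satisfies a linear approximation condition integrates to an
$L^1$-regular Lie group of diffeomorphisms. The condition holds for all
complemented subalgebras, all closed transitive subalgebras, and all
analytic singular foliations. It cannot be omitted: we construct a closed
metabelian subgroup of $\Diff^\omega(\T^4)$ whose Lie algebra does not
belong to any Lie group modelled on a locally convex space.
\end{abstract}
{\bf Classification:} 22E65 (primary); 58D05, 17B66, 46A13, 58C15.

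\section*{Introduction and statement of main results}
Let $M$ be a compact real analytic manifold of dimension $d\geq1$, without
boundary. Its analytic diffeomorphisms form a Lie group $G:=\Diff^\omega(M)$,
whose Lie algebra is the Silva space $\cg:=\Gamma^\omega(TM)$ of analytic
vector fields (see \cite{DaS}). Lie groups are understood as in
\cite{Mil,Nee}, and $\bI:=[0,1]$.\\[2.5mm]
{\bf Evolutions.}
Let $H$ be a Lie group with sequentially complete Lie algebra~$\ch$. Write
$\delta f:=f^{-1}.Tf$ for the left logarithmic derivative of a map $f$
to~$H$. One calls $H$ \emph{$L^1$-regular} if every $\gamma\in L^1(\bI,\ch)$
equals $\delta\eta$ for an absolutely continuous path $\eta=\Evol(\gamma)$
starting at the identity, and $\Evol\colon L^1(\bI,\ch)\to C(\bI,H)$ is smooth.
We put $\evol(\gamma):=\eta(1)$.

The main theorem of \cite{Glo} says that $G$ is $L^1$-regular. We ask whether
$\cg$ can be replaced by a closed subalgebra~$\ch$. The main difficulty is to
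find any manifold structure on the group generated by the flows of~$\ch$.
The usual charts of $G$ are not adapted to~$\ch$, and the exponential
function is not a chart.\\[2.5mm]
{\bf The main result.}
Our hypothesis concerns only the locally convex space underlying~$\ch$.\\[2.5mm]
{\bf Definition.}
A locally convex space $E$ has \emph{geometric approximation} if it contains a
bounded, absolutely convex set $B$ with the following property. For each $X\in E$
and each continuous seminorm $q$ on~$E$, there are $C>1$ and $X_n\in C^nB$ with
$q(X-X_n)\leq C2^{-n}$ for all $n\geq1$.\\[3mm]
{\bf Theorem A.}
\emph{Let $\ch\sub\cg$ be a closed Lie subalgebra with geometric
approximation. Let $H\sub G$ be a subgroup which normalizes $\ch$ and contains
\[
H_0:=\{\evol(\gamma)\colon\gamma\in L^1(\bI,\ch)\}.
\]
Then $H$ admits an $L^1$-regular Lie group structure, with identity
component~$H_0$, such that the inclusion $H\to G$ is smooth and identifies
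$L(H)$ with the topological Lie algebra~$\ch$. This applies to $H=H_0$, and to
each closed subgroup $H\sub G$ whose Lie algebra
$\{X\in\cg\colon\exp(\R X)\sub H\}$ has geometric approximation.}\\[3mm]
{\bf Theorem B.}
\emph{A vector subspace $E\sub\cg$ is closed and has geometric approximation
in each of the following cases.}
\begin{itemize}
\item[(a)] \emph{$E$ is closed, and $[Z_j,E]\sub E$ for certain
$Z_1,\ldots,Z_l\in\cg$ which span every tangent space of~$M$.}
\item[(b)] \emph{$E$ is complemented in $\cg$ or, more generally, $E$ is closed and
is the image of a continuous linear map $\cg^l\to\cg$.}
\item[(c)] \emph{$E$ is a $C^\omega(M)$-submodule of $\cg$.}
\end{itemize}
The case $H=G$ is the theorem of \cite{Glo}, which our proof uses.
By~(a), every closed subgroup with transitive Lie algebra is an $L^1$-regular Lie
group. By~(c), every analytic singular foliation (a submodule closed under brackets)
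integrates to an $L^1$-regular Lie group, whatever its singularities.
Part~(c) also covers the stabilizer of an arbitrary closed subset of~$M$, since
orbits of $fX$ lie in orbits of~$X$. In all these cases, the flow of an integrable
time-dependent vector field in $\ch$ is an absolutely continuous path in $H$
which depends smoothly on the field. We do not assert that $H$ carries the
topology induced by~$G$.\\[2.5mm]
{\bf Arbitrary closed subalgebras.}
One would like to have Theorem~A for all closed subalgebras. This looks
plausible, because each of them is invariant under its own flows
(see~\ref{inv}). But it is false.\\[3mm]
{\bf Theorem C.}
\emph{There is a closed metabelian subgroup of $\Diff^\omega(\T^4)$ whose Lie
algebra is not isomorphic, as a topological Lie algebra, to that of any Lie
group modelled on a locally convex space.}\\[3mm]
We do not claim that geometric approximation is necessary for the
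integrability of an individual subalgebra.\\[2.5mm]
{\bf Methods.}
We decompose $X\in\ch$ into pieces $Q_kX\in\ch$ of increasing frequency and use
the chart $X\mapsto\exp(Q_1X)\exp(Q_2X)\cdots$. Countable products of
exponentials were used as charts by Kamran and Robart \cite{KR1,KR2}, for germs
of vector fields at a fixed point. Our pieces come from doubly orthogonal bases, as in
\cite{MiH}, and geometric approximation is patterned on Vogt's
linear invariants \cite{Vog}. The derivative of the chart differs from the identity
by a smoothing operator, much like a paraproduct \cite{Bon}. The chart is inverted
by an iteration of Nash--Moser type \cite{Mos}. For Theorem~C, we force
operators to nearly preserve prescribed subspaces, an idea which goes back to
the nuclear spaces without basis in \cite{ZoM}.\\[2.5mm]
{\bf General context.}
The question whether closed subalgebras integrate goes back to Milnor; see
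\cite{Nee} for a survey, including counterexamples outside the present setting.
Sufficient conditions were studied by Leslie \cite{Les}. The Frobenius theorems of
Eyni (see \cite{Ey1} and its references) concern subalgebras which are
Banach spaces or have a Banach complement. For the classical subgroups
of diffeomorphism groups see \cite[\S43]{KaM}, and for analytic manifolds with corners
see \cite{Ey2}. Regularity is not automatic for Lie groups
modelled on Silva spaces, by an example of Han and Saluta \cite{HaS}.

\section{Preliminaries and notation}
The letter $C$ denotes constants which may change from line to line.

\begin{numba}\label{silva}
A Silva space $E=\bigcup E_n$ is the topological direct limit of its Banach
steps~$E_n$. Its bounded sets are relatively compact, and each is bounded in some step.
Closed subspaces and finite products of Silva spaces are Silva
(see \cite{Flo}). Besides the $L^1$-regularity of~$G$, we use two facts
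from \cite[1.2 and Theorem~E]{Glo}.
\begin{itemize}
\item[(i)] $L^1(\bI,E)$ is the locally convex direct limit of the $L^1(\bI,E_n)$.
\item[(ii)] A Lie group with sequentially complete Lie algebra is $L^1$-regular if
all $L^1$-functions have an evolution and $\Evol$ is continuous at~$0$.
\end{itemize}
\end{numba}

\begin{numba}
Embed $M$ analytically in $\R^m$ (see \cite{Gra}) and let $M^*\sub\C^m$ be a
complexification. For small $r>0$, let $M_r\sub M^*$ be the set of points at
Riemannian distance $<r$ from~$M$. Regard vector fields as $\R^m$-valued maps.
Let $\cg_r$ be the Banach space of all $X\in\cg$ with a bounded holomorphic
extension to~$M_r$, with supremum norm $\|X\|_r$. These are steps for~$\cg$,
and their closed balls are compact in~$\cg$. Put $\ch_r:=\ch\cap\cg_r$.
We write $|X|$ for the supremum norm on $M$ and $|X|_2\leq|X|$ for the
$L^2$-norm on $M$ with normalized volume. For $r'<r$, Cauchy's estimates and
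the mean value inequality give
\begin{equation}\label{cauchy}
\|[X,Y]\|_{r'}\leq\frac{C\|X\|_r\|Y\|_r}{r-r'},\qquad
\|X\|_{r'}\leq\frac{C\|X\|_{L^2(M_r)}}{(r-r')^d}.
\end{equation}
\end{numba}

\begin{la}\label{two}
For each $\rho$ there are $c,C>0$ such that, for $X\in\cg_\rho$,
$0<\theta\leq1$ and $j\leq3$,
\begin{equation}\label{twoc}
\|X\|_{c\theta}\leq|X|^{1-\theta}\|X\|_\rho^\theta,\qquad
\|X\|_{C^j}\leq C\theta^{-j}|X|^{1-\theta}\|X\|_\rho^\theta.
\end{equation}
If $|X|_2\leq a$ and $\|X\|_\rho\leq ta$ with $t\geq e$, then
$\|X\|_{C^3}\leq C(\log t)^{d+3}a$.
\end{la}
\begin{proof}
In one of finitely many charts, a point of $M_{c\theta}$ is $x+iy$ with
$|y|\leq Cc\theta$. Apply the two-constants theorem to
$\zeta\mapsto X(x+\zeta y/|y|)$ on an upper half disc of fixed radius. The arc has
harmonic measure $O(|y|)$ at $i|y|$, which gives the first inequality for small~$c$.
The second follows by Cauchy's estimates. Finally, let $b:=\max\{a,|X|\}$.
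Taking $\theta=1/\log t$ gives $\|X\|_{C^j}\leq C(\log t)^jb$. If $b=|X|$, then $X$ has
length $\geq b/2$ on a ball of radius $1/(C\log t)$. Hence
$b\leq C(\log t)^{d/2}a$.
\end{proof}

\begin{numba}
For $\gamma\in L^1(\bI,\cg)$ and $\eta=\Evol(\gamma)$, put
$A_t(\gamma):=\Ad(\eta(1)^{-1}\eta(t))$. This depends only on $\gamma|_{[t,1]}$.
The product rule for $\delta$, and differentiation, give
\begin{equation}\label{devol}
\Evol(\gamma+\gamma')=\Evol(\Ad(\eta)\gamma')\,\eta,\qquad
\delta\evol(\gamma,\gamma')=\int_0^1\! A_t(\gamma)\gamma'(t)\,dt.
\end{equation}
As $\evol(\gamma)$ is the time-one map of the flow of $t\mapsto\gamma(1-t)$, we have
\begin{equation}\label{flow1}
\Big|\evol(\gamma)-\id_M-\int\gamma\Big|\leq C\int\|\gamma\|_{C^1}\int|\gamma|.
\end{equation}
Suppose $\int\|\gamma\|_{C^3}\leq1$ and $\int\|\gamma'\|_{C^3}\leq1$. By
Gronwall's inequality, the flows and their inverses are bounded in $C^3$, so they act
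boundedly on $C^1$- and $C^2$-vector fields. Duhamel's formula yields
\begin{equation}\label{flow2}
\|(A_t(\gamma)-A_t(\gamma'))Y\|_{C^1}\leq C\|Y\|_{C^3}\int_t^1\|\gamma-\gamma'\|_{C^3}.
\end{equation}
\end{numba}

The next lemma is the usual Ovsyannikov estimate.

\begin{la}\label{ck}
Let $E_\sigma$, for $\sigma$ in an interval, be Banach spaces in $\cg$ whose
closed unit balls are compact in $\cg$ and decrease with~$\sigma$. Assume that
$\|[X,Y]\|_{\sigma'}\leq C\|X\|_\sigma\|Y\|_\sigma/(\sigma-\sigma')$ for
$\sigma'<\sigma$. If
$\mu:=2eC(\sigma-\sigma')^{-1}\int_t^1\|\gamma\|_\sigma\leq1$, then
\[
\|A_t(\gamma)Y-Y\|_{\sigma'}\leq\mu\|Y\|_\sigma.
\]
\end{la}
\begin{proof}
Solve $W'=-[\gamma,W]$, $W(t)=Y$ by Picard iteration. Spending
$(\sigma-\sigma')/n$ on each bracket and using $n^n\leq e^nn!$, we bound the
$n$-th term of the series by $(\mu/2)^n\|Y\|_\sigma$ in $E_{\sigma'}$.
The sum $W$ solves the equation, so $\Ad(\eta)W$ is constant and $W(1)=A_t(\gamma)Y$.
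\end{proof}

\begin{numba}\label{inv}
Let $\ch\sub\cg$ be any closed subalgebra. Then $H_0$ is a group, by
concatenation and reversal of paths, and it normalizes~$\ch$. Indeed, let
$Y\in\ch$ and $\eta=\Evol(\gamma)$ with $\gamma\in L^1(\bI,\ch_r)$. After decreasing~$r$,
the path $\Ad(\eta)^{-1}Y$ lies in~$\cg_r$. On the intervals of a fine subdivision
of~$\bI$, Lemma~\ref{ck} for $\ch_r\sub\ch_{r/2}$ shows successively that
it stays in~$\ch$.
\end{numba}

\section{Proof of Theorem B}
(a) The operator $D:=-\sum_j(\ad Z_j)^2$ preserves~$E$. It is elliptic with
positive scalar symbol, and on complex vector fields
\[
\re\langle DX,X\rangle\geq C^{-1}\|X\|_{H^1}^2-C|X|_2^2,\qquad
|\im\langle DX,X\rangle|\leq C\|X\|_{H^1}|X|_2.
\]
Thus the semigroup $e^{-sD}$ on $L^2$ is holomorphic for $\re s>0$, with norm at most
$\exp(C|s|^2/\re s)$. It is bounded on the disc $\re(1/s)>1/3$. Hence
$\|D^ne^{-sD}\|\leq Cn!\,s^{-n}$ for $0<s\leq1$.

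For $R\geq1$, let $\cD_R$ be the Banach space of smooth vector fields with
$\sup_n|D^nX|_2/(R^n(2n)!)<\infty$. By the Kotake--Narasimhan theorem \cite{KoN},
such bounds characterize analyticity, so $\cg=\bigcup_R\cD_R$.\footnote{To
apply the scalar theorem, view vector fields as fibrewise linear functions on
$T^*M$. Then $\ad Z_j$ acts, up to sign, as the cotangent lift of $Z_j$. Adding the fibre
Laplacian, which kills these functions, turns $D$ into a scalar elliptic operator with analytic
coefficients.}
The inclusions $\cD_R\to\cg$ are continuous by the closed graph theorem.
Let $X\in E\cap\cD_R$. For $s$ in the disc,
\begin{equation}\label{heat}
\|D^ne^{-sD}X\|_{\cD_{4R}}\leq C(4R)^n(2n)!\leq C(16R)^n(n!)^2.
\end{equation}
Let $\mu$ be a continuous linear functional on $\cg$ which vanishes on~$E$,
extended complex linearly. The function $f(s):=\mu(e^{-sD}X)$ is holomorphic
on the disc. Since $\mu(D^nX)=0$ for all~$n$, Taylor's formula and (\ref{heat}) give
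$|f(s)|\leq C\,n!\,(16R|s|)^n$ for all~$n$. So $f(1/w)$ decays exponentially in
$|w|$ on a half plane, and therefore vanishes. By the Hahn--Banach theorem,
$e^{-sD}X\in E$ for $0<s\leq1$.

Put $s:=1/(32RN)$ and $X_N:=\sum_{j<N}s^jD^je^{-sD}X/j!\in E$. Then
\[
X-X_N=\int_0^s\frac{t^{N-1}}{(N-1)!}D^Ne^{-tD}X\,dt
\]
has norm $\leq C2^{-N}$ in $\cD_{4R}$, by (\ref{heat}). Moreover,
\[
|D^nX_N|_2\leq C\sum_{j<N}\frac{(n+j)!}{j!\,s^n}\leq C2^{n+N}n!\,s^{-n}
\leq C2^Ne^{64RN}(2n)!.
\]
We can thus take for $B$ the intersection of $E$ with the unit ball of~$\cD_1$.\\[2mm]
(b) By (a), $\cg$ has geometric approximation. The property passes to finite
products and to continuous linear images.\\[2mm]
(c) The ring $C^\omega(M)$ is Noetherian \cite{Fri}, so $E$ is finitely generated.
By Cartan's Theorem~B \cite{Car}, it consists of all global sections of the
coherent sheaf it generates. By Krull's intersection theorem, membership in a stalk
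is decided by conditions on finite jets. Hence $E$ is closed.
It is a continuous linear image of a finite power of $C^\omega(M)$, and
$\cg^m\to C^\omega(M)$, $(X_j)\mapsto\sum_jdx_j(X_j)$, is surjective.
So (b) applies. $\,\square$

\section{Preparations concerning {\boldmath$\ch$}}
Until the end of Section~\ref{secA}, $\ch$ is as in Theorem~A. Choose $r_0$ such
that $B$ is bounded in $\ch_{r_0}$. Let $c$ be the constant of
Lemma~\ref{two} for $\rho=r_0/2$.

\begin{numba}\label{scale}
For $0<\theta\leq1/2$ and $r_0/2\leq\rho\leq r_0$, consider the closed convex hull in $\ch$ of
\[
\{Y\in\ch_\rho\colon|Y|^{1-\theta}\|Y\|_\rho^\theta\leq1\}.
\]
By (\ref{twoc}), it lies in the unit ball of $\ch_{c\theta}$. It is therefore compact,
and is the unit ball of a Banach space $\ch_{\theta,\rho}$. The norm
$\|\cdot\|_{\theta,\rho}$ is lower semicontinuous on $\ch$ and increases with $\theta$ and~$\rho$.

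\emph{Each $\ch_r$ is continuously included in $\ch_{\theta,r_0}$ for small $\theta$.}
Indeed, by geometric approximation each $X\in\ch$ is a sum $\sum Y_n$ with
$Y_n\in\ch$, $|Y_n|\leq C2^{-n}$ and $\|Y_n\|_{r_0}\leq C^n$. The series converges in
$\ch_{\theta,r_0}$ for small~$\theta$. Now apply Baire's theorem in~$\ch_r$.
\end{numba}

\begin{numba}
Let $\theta'<\theta$ and $\rho'<\rho$. For non-zero $X,Y\in\ch_\rho$, put
$t:=\|X\|_\rho\|Y\|_\rho/(|X||Y|)\geq1$. By (\ref{twoc}) and (\ref{cauchy}),
\[
|[X,Y]|\leq\frac{C|X||Y|\,t^{\theta-\theta'}}{\theta-\theta'},\qquad
\|[X,Y]\|_{\rho'}\leq\frac{C|X||Y|\,t}{\rho-\rho'}.
\]
Taking the weighted geometric mean and passing to closed convex hulls, we get
\[
\|[X,Y]\|_{\theta',\rho'}\leq
\frac{C\|X\|_{\theta,\rho}\|Y\|_{\theta,\rho}}{\min\{\theta-\theta',\rho-\rho'\}}.
\]
So, for fixed $\theta$, Lemma~\ref{ck} applies to the spaces
$\ch_{\theta\sigma,r_0\sigma}$ with $1/2\leq\sigma\leq1$.
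For real $s\geq0$ and integers $k\geq0$, we set
\[
\sigma_s:=\tfrac12+\tfrac1{s+2},\quad\theta_s:=\theta\sigma_s,\quad
\rho_s:=r_0\sigma_s,\quad\lambda_k:=\exp((3/2)^k),
\]
\[
\|Y\|_{(s)}:=\|Y\|_{\theta_s,\rho_s},\qquad
N^k_s(Y):=\|Y\|_{(s)}+\lambda_k^{\theta_s}|Y|.
\]
Both norms decrease with $s$ and dominate $\|\cdot\|_{c\theta/2}$.
The sequence $\lambda_k^{\theta_k}$ increases.
We write $a\lesssim b$ if $a\leq C^{k+1}b$ with $C$ independent of~$k$.
\end{numba}

\begin{numba}
We construct finite-dimensional spaces $0=F_0\sub F_1\sub\cdots$ in~$\ch$, independent of~$\theta$.
Given $F_{k-1}$, consider all $Y\in\ch$ which are $L^2(M)$-orthogonal to $F_{k-1}$ and
have a holomorphic extension to $M_{\rho_{k-4/5}}$ of finite $L^2$-norm $b_k(Y)$.
They form a Hilbert space $\mathcal H_k$ which is compactly included in $L^2(M)$.
Choose an orthonormal basis which is also orthogonal in $L^2(M)$. Let $F_k$ be spanned by
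$F_{k-1}$ and the finitely many basis vectors $v$ with $b_k(v)\leq\lambda_k|v|_2$.
Let $P_k$ be the $L^2(M)$-orthogonal projection onto~$F_k$, and $Q_k:=P_k-P_{k-1}$.
Then $b_k(Q_kY)\leq\lambda_k|Y|_2$ for $Y\in\ch$, and
\begin{equation}\label{spec}
\max\{b_k(Y-Q_kY),\ \lambda_k|Y-Q_kY|_2\}\leq b_k(Y)\quad\mbox{for }Y\in\mathcal H_k.
\end{equation}
\end{numba}

\begin{la}\label{smoo}
The following holds for $Y\in\ch$.
\begin{itemize}
\item[\rm(a)] $\|P_kY\|_{\rho_{k-3/5}}\lesssim\lambda_k|Y|_2$,
$\|P_kY\|_{C^3}\lesssim|Y|_2$ and $\|P_kY\|_{(k)}\lesssim\lambda_k^{\theta_k}|Y|_2$
for $k\geq1$. The same is true for~$Q_k$.
\item[\rm(b)] $N^{k+1}_{k+2/5}(Y-P_{k+1}Y)\lesssim N^k_{k+1/5}(Y)$.
\item[\rm(c)] $N^{k+1}_{k+1}(Y)\leq3\kappa_kN^{k+1}_{k+4/5}(Y)$, where
$\kappa_k:=\lambda_{k+1}^{-\theta/(5(k+3)^2)}$.
\item[\rm(d)] For each $r$ there are $r_1,a,C>0$ with
$\|Q_kY\|_{r_1}\leq C\lambda_k^{-a}\|Y\|_r$ for all $k$ and $Y\in\ch_r$.
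Moreover, $Y=\sum_kQ_kY$.
\end{itemize}
\end{la}
\begin{proof}
(a) For $Q_k$, the first estimate follows from (\ref{cauchy}), the second from
Lemma~\ref{two}, and the third from the first two. Summation gives the estimates for~$P_k$.

For (b) and (c) we use the following observation. Each $Y$ with $N^k_s(Y)<\infty$
is a limit in $\ch$ of finite sums $\sum Y_j$ with
\begin{equation}\label{atoms}
|Y_j|\leq a_jt_j^{-\theta_s},\qquad\|Y_j\|_{\rho_s}\leq a_jt_j^{1-\theta_s},\qquad
t_j\geq\lambda_k,
\end{equation}
where $\limsup\sum a_j\leq2N^k_s(Y)$. Indeed, by definition $Y$ is a limit of
such sums $Y'$ with $\sum a_j\leq\|Y\|_{(s)}$, if we require only $t_j\geq1$.
The terms with $t_j<\lambda_k$ add up to a single term satisfying
(\ref{atoms}) with $t=\lambda_k$ and $a=\lambda_k^{\theta_s}|Y'|+\sum a_j$.
By lower semicontinuity, it suffices to estimate terms as in (\ref{atoms}).

(b) Let $s=k+1/5$. Apply (\ref{spec}) to $Y_j-P_kY_j\in\mathcal H_{k+1}$.
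With (a), (\ref{cauchy}) and Lemma~\ref{two}, we get for $Y_j':=Y_j-P_{k+1}Y_j$ that
\[
\|Y_j'\|_{\rho_{k+2/5}}+\lambda_{k+1}|Y_j'|\lesssim
\|Y_j\|_{\rho_s}+\lambda_k|Y_j|\leq2a_jt_j^{1-\theta_s}.
\]
Also $|Y_j'|\lesssim|Y_j|$, by (a). Hence
$|Y_j'|\lesssim a_j\max\{t_j,\lambda_{k+1}\}^{-\theta_s}$, and
$N^{k+1}_{k+2/5}(Y_j')\lesssim a_j$.

(c) Use the observation for $N^{k+1}_{k+4/5}$, and note that
$t^{\theta_{k+1}-\theta_{k+4/5}}\leq\kappa_k$ for $t\geq\lambda_{k+1}$.

(d) Choose $\theta$ for $\ch_r$ as in~\ref{scale}. Since $C^k\kappa_k\to0$ for every~$C$,
parts (b) and (c) show that $N^k_k(Y-P_kY)\leq C\|Y\|_r$ for all~$k$. Thus
$|Y-P_kY|\leq C\lambda_k^{-\theta/2}\|Y\|_r$ and
$\|Y-P_kY\|_{c\theta/2}\leq C\|Y\|_r$. Now apply (\ref{twoc}) with $\rho=c\theta/2$.
\end{proof}

\section{Construction of a chart}
\begin{numba}
For $X\in\ch$, let $\gamma_X$ be equal to $2^kQ_kX$ on
$I_k:=[1-2^{1-k},1-2^{-k}[$. By Lemma~\ref{smoo}\,(d), the linear map
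$\ch\to L^1(\bI,\ch)$, $X\mapsto\gamma_X$, is continuous. So
\[
\psi\colon\ch\to G,\qquad\psi(X):=\evol(\gamma_X)=\lim_k\,\exp(Q_1X)\cdots\exp(Q_kX)
\]
is smooth. By (\ref{devol}), $\omega_XY:=\delta\psi(X,Y)$ equals $Y+K_XY$, where
\begin{equation}\label{K}
K_XY=\sum_k2^k\int_{I_k}(A_t(\gamma_X)-\id)Q_kY\,dt.
\end{equation}
This lies in $\ch$, by~\ref{inv}. Choose $C_0\geq1$ with
$\|Q_kY\|_{C^3}\leq C_0^k|Y|_2$. Then
$p(X):=\sum_kkC_0^k\|Q_kX\|_{C^3}$ is a continuous norm on~$\ch$, by
Lemma~\ref{smoo}\,(d). For $p(X),p(X')\leq1$, estimate (\ref{flow2}) gives
\begin{equation}\label{Klip}
\|(K_X-K_{X'})Y\|_{C^1}\leq C\sum_{k\leq l}\|Q_l(X-X')\|_{C^3}C_0^k|Y|_2
\leq Cp(X-X')|Y|_2.
\end{equation}
Note that $K_0=0$. Let $U:=\{X\in\ch\colon p(X)<\ve_0\}$, where $\ve_0\leq1$ is so small
that $|K_XY|\leq\frac12|Y|_2$ for $X\in U$. If $X,X+\Delta\in U$, then
$\psi(X)^{-1}\psi(X+\Delta)=\evol(t\mapsto\omega_{X+t\Delta}\Delta)$.
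By (\ref{flow1}) and (\ref{Klip}),
\begin{equation}\label{first}
|\psi(X)^{-1}\psi(X+\Delta)-\id_M-\omega_X\Delta|\leq Cp(\Delta)|\Delta|.
\end{equation}
Since $|\omega_X\Delta|\geq\frac12|\Delta|$, after decreasing $\ve_0$ we have
\begin{equation}\label{inj}
|\psi(X)^{-1}\psi(X+\Delta)-\id_M|\geq\tfrac14|\Delta|.
\end{equation}
In particular, $\psi|_U$ is injective. We write $\psi^{-1}$ for its inverse.
\end{numba}

\begin{la}\label{omega}
For each bounded set $\mathcal B\sub\ch$, there are $r',C>0$ with
$\|K_XY\|_{r'}\leq C|Y|_2$ for all $X\in\mathcal B$ and $Y\in\ch$.
For $X\in U$, the map $\omega_X\colon\ch\to\ch$ is bijective, and
$(X,Y)\mapsto\omega_X^{-1}Y$ is smooth on $U\times\ch$.
\end{la}
\begin{proof}
We have $\|Q_kX\|_{r_1}\leq C\lambda_k^{-a}$ on~$\mathcal B$. After decreasing $r_1$,
we also have $\|Q_kY\|_{r_1}\lesssim\lambda_k^{a/2}|Y|_2$, by
Lemma~\ref{smoo}\,(a) and (\ref{twoc}). For large~$k$, Lemma~\ref{ck} bounds the $k$-th
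term of (\ref{K}) by $C^k\lambda_k^{-a/2}|Y|_2$ in $\ch_{r_1/2}$.
Each of the finitely many other terms is continuous in $(X,Q_kY)\in\ch\times F_k$.
By compactness, it is bounded in some step for $X\in\mathcal B$ and $|Y|_2\leq1$.
This proves the first assertion.

Thus $K_X$ extends to the $L^2$-completion of $\ch$ and maps it into~$\ch$.
For $X\in U$, the operator $\id+K_X$ has an inverse of norm $\leq2$ on the completion.
The formula $\omega_X^{-1}Y=Y-K_X\omega_X^{-1}Y$ shows that
$(X,Y)\mapsto\omega_X^{-1}Y$ takes compact subsets of $U\times\ch$ to relatively
compact subsets of~$\ch$. Its graph is closed, so it is continuous on compact sets,
hence continuous by~\ref{silva}. Smoothness follows inductively from
$\omega_{X'}^{-1}-\omega_X^{-1}=-\omega_{X'}^{-1}(\omega_{X'}-\omega_X)\omega_X^{-1}$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{newton}
For all $X\in U$ and $r$, there are $\ve>0$ and a compact set $\cK\sub U$ such that
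$\psi(X)\evol(\gamma)\in\psi(\cK)$ for each $\gamma\in L^1(\bI,\ch_r)$ of norm $\leq\ve$.
\end{prop}
\begin{proof}
\emph{Step 1: Choices.}
Choose $r_1$ and $a$ with $\|Q_kX\|_{r_1}\leq C\lambda_k^{-a}$. Let $r'$ be as in
Lemma~\ref{omega} for the bounded set
\[
\mathcal B:=\{P_kX+Y\colon k\geq1,\ Y\in\ch,\ \|Y\|_{r_0/2}\leq1\}.
\]
Fix $\theta<a$ such that $\ch_r$, $\ch_{r_1}$ and $\ch_{r'}$ are continuously included
in $\ch_{\theta,r_0}$. Next, fix $k_0\geq1$ such that for all $l>k_0$ we have
$\|Q_lX\|_{(0)}\leq2^{-l-1}$ and
\begin{equation}\label{adsmall}
\|\Ad(\exp Z)Y\|_{(l+1/5)}\leq2\|Y\|_{(l)}\quad\mbox{whenever }\|Z\|_{(l)}\leq2^{-l}.
\end{equation}
This is possible by Lemma~\ref{ck}. Call $Z\in\bigcup_kF_k$ \emph{admissible} if
\[
p(Z)\leq\tfrac12(p(X)+\ve_0),\qquad\|P_{k_0}(Z-X)\|_{r_0/2}\leq1,
\]
and $\|Q_lZ\|_{(l)}\leq2^{-l}$ for all $l>k_0$.
The admissible elements form a bounded convex set which is stable under $P_k$ for
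$k\geq k_0$. Its closure $\cK$ is a compact subset of~$U$.
From now on, constants may depend on all these choices.\\[2mm]
\emph{Step 2: If $k\geq k_0$ and $Z,\Delta\in F_k$ with $Z$ admissible, then}
\begin{equation}\label{tame}
\|\omega_Z\Delta\|_{(k+1/5)}\lesssim\lambda_k^{\theta_k}|\Delta|_2.
\end{equation}
For $k=k_0$ we have $Z\in\mathcal B$, so this follows from the choice of $\theta$
and Lemma~\ref{smoo}\,(a). For $k>k_0$, differentiating
$\psi(Z)=\psi(P_{k-1}Z)\exp(Q_kZ)$ gives
\begin{equation}\label{rec}
\begin{split}
\omega_Z\Delta={}&\Ad(\exp(-Q_kZ))\,\omega_{P_{k-1}Z}P_{k-1}\Delta\\
&+\int_0^1\Ad(\exp(-tQ_kZ))Q_k\Delta\,dt.
\end{split}
\end{equation}
By (\ref{adsmall}), the left side of (\ref{tame}) is at most twice the
corresponding quantity for $k-1$, plus $2\|Q_k\Delta\|_{(k)}$. As
$\lambda_k^{\theta_k}$ increases, Lemma~\ref{smoo}\,(a) yields (\ref{tame}).\\[2mm]
\emph{Step 3: Start of the iteration.}
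Since $\psi(\cK)$ is closed, it suffices to show that
$g:=\psi(P_nX)\evol(\gamma)\in\psi(\cK)$ for all large $n$ and all step functions
$\gamma$ of norm $\leq\ve$. Put $\beta_k:=2^{-k^2}$ and let $k_1>k_0$ be large.
The constants below do not depend on $k_1$, $n$ or~$\gamma$. For $k\geq k_1$, we
construct admissible $X_k\in F_k$ and piecewise continuous
$\gamma_k\colon\bI\to\ch$ with
\begin{equation}\label{ind}
g=\psi(X_k)\evol(\gamma_k),\qquad\sup_tN^k_k(\gamma_k(t))\leq\beta_k.
\end{equation}
Then $\evol(\gamma_k)\to\id_M$, whence $g\in\psi(\cK)$.

Take $X_{k_1}:=P_{k_1}X$. For $n\geq k_1$, the element $\psi(X_{k_1})^{-1}g$ is a finite
product of exponentials $\exp Y_j$ with
$\sum_jN^{k_1}_{k_1}(Y_j)\leq C\lambda_{k_1}^\theta(\lambda_{k_1}^{-a}+\ve)$.
This is at most $\beta_{k_1}$ if $k_1$ is large and $\ve$ is then chosen small.
Running through the product with constant speed gives~$\gamma_{k_1}$.\\[2mm]
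\emph{Step 4: The correction.}
Assume (\ref{ind}) for~$k$. Put $Y:=\int\gamma_k$ and
$w_k:=\beta_k\lambda_k^{-\theta_k}$. Since $K_{X_k}$ has $L^2$-norm $\leq1/2$, there is
$\Delta\in F_{k+1}$ with
\[
P_{k+1}\omega_{X_k}\Delta=P_{k+1}Y,\qquad|\Delta|_2\leq2|Y|_2\leq2w_k.
\]
Set $X_{k+1}:=X_k+\Delta$ and $V:=Y-K_{X_k}\Delta$. Then $\Delta=P_{k+1}V$ and
$Y-\omega_{X_k}\Delta=V-P_{k+1}V$. As $X_k\in F_k$, formula (\ref{K}) shows that
$K_{X_k}\Delta=K_{X_k}P_k\Delta$. So $N^k_{k+1/5}(V)\lesssim\beta_k$, by (\ref{tame}) and
Lemma~\ref{smoo}\,(a). Lemma~\ref{smoo}\,(b) now gives
\begin{equation}\label{corr}
\|\Delta\|_{(k+2/5)}\lesssim\beta_k,\qquad
|Y-\omega_{X_k}\Delta|\lesssim\beta_k\lambda_{k+1}^{-\theta_{k+2/5}}.
\end{equation}
By Lemma~\ref{smoo}\,(a), $p(\Delta)+\|P_{k_0}\Delta\|_{r_0/2}\lesssim w_k$, and
$\|P_k\Delta\|_{(k)}+\|Q_l\Delta\|_{(l)}\lesssim\beta_k$ for $l\leq k$.
Hence also $\|Q_{k+1}\Delta\|_{(k+2/5)}\lesssim\beta_k$.

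If $k_1$ is large, each quantity in the definition of admissibility therefore changes by at
most $2^{-k-3}$ at stage~$k$. The quantity $\|Q_l\,\cdot\,\|_{(l)}$ changes only at
stages $k\geq l-1$, so by at most $2^{-l-1}$ in total. Thus $X_{k+1}$ is admissible.\\[2mm]
\emph{Step 5: The new remainder.}
Let $\zeta(t):=\omega_{X_k+t\Delta}\Delta$, so that
$\psi(X_{k+1})=\psi(X_k)\evol(\zeta)$. Let $\gamma_{k+1}$ be the logarithmic derivative of
$s\mapsto\evol(\zeta+s(\gamma_k-\zeta))$, that is,
\[
\gamma_{k+1}(s)=\int_0^1A_t(\zeta+s(\gamma_k-\zeta))\,(\gamma_k-\zeta)(t)\,dt.
\]
Then $g=\psi(X_{k+1})\evol(\gamma_{k+1})$.
Apply (\ref{rec}) for $k+1$, then (\ref{tame}), and Lemma~\ref{ck} between the indices
$k+2/5$ and $k+3/5$. This gives $\|\zeta(t)\|_{(k+3/5)}\lesssim\beta_k$.
Another application of Lemma~\ref{ck} gives
$\|\gamma_{k+1}(s)\|_{(k+4/5)}\lesssim\beta_k$. In both cases, the smallness
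hypothesis holds for large~$k_1$.

Next, $|\gamma_k(t)|+|\zeta(t)|\lesssim w_k$. By (\ref{twoc}) with exponent $1/4$, the
$C^3$-norms of $\gamma_k(t)$ and $\zeta(t)$ are
$\lesssim\beta_k\lambda_k^{-3\theta_k/4}$. Since $\lambda_k^{3/2}=\lambda_{k+1}$, we
infer from (\ref{flow2}) and (\ref{Klip}) that
\[
\Big|\gamma_{k+1}(s)-Y+\int\zeta\Big|\lesssim\beta_k^2\lambda_{k+1}^{-\theta_k},\qquad
\Big|\int\zeta-\omega_{X_k}\Delta\Big|\lesssim w_k^2.
\]
With (\ref{corr}), this shows $N^{k+1}_{k+4/5}(\gamma_{k+1}(s))\lesssim\beta_k$.
By Lemma~\ref{smoo}\,(c),
\[
N^{k+1}_{k+1}(\gamma_{k+1}(s))\leq C^{k+1}\kappa_k\beta_k\leq\beta_{k+1}
\]
if $k_1$ is large. This is (\ref{ind}) for $k+1$.
\end{proof}

\section{Proof of Theorem A}\label{secA}
\begin{la}\label{lift}
Let $O$ be open in a Silva space and let $f\colon O\to G$ be a smooth map such that $\delta f$
has values in~$\ch$. Then $O':=f^{-1}(\psi(U))$ is open, and
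$u:=\psi^{-1}\circ f\colon O'\to\ch$ is smooth, with
$du(x,y)=\omega_{u(x)}^{-1}\delta f(x,y)$.
\end{la}
\begin{proof}
Let $x\in O'$, and let $E_n$ be a step containing~$x$. For small $y\in E_n$, we have
$f(x+y)=f(x)\evol(\gamma)$ with $\gamma(t)=\delta f(x+ty,y)$. By compactness, there are
$r$ and $C$ with $\|\gamma(t)\|_r\leq C\|y\|_{E_n}$.
By Proposition~\ref{newton}, $f$ maps a neighbourhood of $x$ in $E_n$ into some
$\psi(\cK)$. On this set $\psi^{-1}$ is continuous, as $\cK$ is compact.
By~\ref{silva}, $O'$ is open and $u$ is continuous.

Let $\Delta_t:=u(x+ty)-u(x)$. Uniformly on~$M$, we have
$f(x)^{-1}f(x+ty)=\id_M+t\,\delta f(x,y)+o(t)$. So $|\Delta_t|=O(t)$, by (\ref{inj}).
Since $p(\Delta_t)\to0$, estimate (\ref{first}) shows that $\Delta_t/t$ converges
uniformly to $v(x,y):=\omega_{u(x)}^{-1}\delta f(x,y)$. The map $v$ is continuous
into~$\ch$. Hence $\Delta_t=\int_0^tv(x+sy,y)\,ds$ in~$\ch$, and $u$ is $C^1$ with $du=v$.
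Smoothness follows by induction, using Lemma~\ref{omega}.
\end{proof}

\noindent{\bf The Lie group structure.}
By~\ref{inv}, Lemma~\ref{lift} applies to the maps
\[
(X,Y)\mapsto\psi(X)\psi(Y),\qquad X\mapsto\psi(X)^{-1},\qquad
X\mapsto g\psi(X)g^{-1}\quad(g\in H).
\]
So, in the chart $\psi^{-1}$, multiplication, inversion and all inner automorphisms
of $H$ are defined and smooth near the identity. By the local description of Lie groups
\cite[Theorem~II.2.1]{Nee}, $H$ is a Lie group for which a restriction of $\psi^{-1}$
is a chart. The inclusion into $G$ is smooth and identifies $L(H)$ with~$\ch$,
as $\omega_0=\id$. Applying Lemma~\ref{lift} to $\psi(X)^{-1}\psi(\cdot)$, we see that
$\psi$ is smooth as a map from all of $U$ to~$H$.\\[2mm]
{\bf Existence of evolutions.}
Fix $r$, and take $\ve$ and $\cK$ from Proposition~\ref{newton} with $X=0$.
For $\gamma$ in the $\ve$-ball of $L^1(\bI,\ch_r)$, the point
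$u_\gamma(t):=\psi^{-1}(\Evol(\gamma)(t))\in\cK$ is defined, and it is continuous in
$(\gamma,t)$. The equation
\[
u_\gamma(t)=\int_0^t\omega_{u_\gamma(s)}^{-1}\gamma(s)\,ds
\]
holds for step functions by Lemma~\ref{lift}, and hence in general by approximation.
So $\Evol(\gamma)=\psi\circ u_\gamma$ is absolutely continuous in $H$, and it is the
evolution of $\gamma$ in~$H$. Moreover,
\begin{equation}\label{step}
\Evol\colon L^1(\bI,\ch_r)\to C(\bI,H)\quad\mbox{is continuous at }0.
\end{equation}
By \ref{silva}\,(i) and subdivision of~$\bI$, each $\gamma\in L^1(\bI,\ch)$ has an
evolution in~$H$. Thus $H_0$ is connected. It contains $\psi(U)$, so it is the identity
component.\\[2mm]
{\bf Continuity of {\boldmath$\Evol$}.}
Let $\Omega$ be an identity neighbourhood in~$H$. Choose identity neighbourhoods
$\Omega_n$ with $\Omega_n\cdots\Omega_1\sub\Omega$ for all~$n$, and radii
$r_n\downarrow0$. We choose balls $B_n\sub L^1(\bI,\ch_{r_n})$ around $0$ such that, for
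$\gamma_j\in B_j$, all paths $\eta_n:=\Evol(\gamma_1+\cdots+\gamma_n)$ lie in
$\Omega_n\cdots\Omega_1$ and in a compact set depending only on~$n$. By (\ref{devol}),
\[
\eta_n=\Evol(\Ad(\eta_{n-1})\gamma_n)\,\eta_{n-1}.
\]
By compactness, the operators $\Ad(\eta_{n-1}(t))$ are uniformly bounded from $\ch_{r_n}$
to some~$\ch_r$. If $B_n$ is small, the first factor therefore has values in
$\Omega_n\cap\psi(\cK)$, by (\ref{step}). This completes the recursion.

The set $\bigcup_n(B_1+\cdots+B_n)$ is a $0$-neighbourhood by \ref{silva}\,(i), and
$\Evol$ maps it into $C(\bI,\Omega)$. By \ref{silva}\,(ii), $H$ is $L^1$-regular.\\[2mm]
{\bf The two special cases.}
For $H=H_0$, see~\ref{inv}. Let $H$ be a closed subgroup of $G$ and
$\ch=\{X\colon\exp(\R X)\sub H\}$. The Trotter formula and the commutator formula hold
in the $L^1$-regular group $G$ (see \cite[Theorem~I]{MeR}). So $\ch$ is a closed
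subalgebra, which $H$ normalizes. Finally, $H$ contains $\evol(\gamma)$ for all
$\ch$-valued step functions, and hence contains~$H_0$. $\,\square$

\section{Proof of Theorem C}
This section is independent of Sections 2--5, and we reuse some of their letters.
Let $x,y,u,v\in\R/2\pi\mathbb Z$ be the coordinates of~$\T^4$. Now $\|\cdot\|_r$ is the
supremum norm on the set where all imaginary parts have modulus $<r$. We use the usual bracket
of vector fields. This does no harm, as a Lie algebra is isomorphic to its opposite.

\begin{numba}
{\bf Parameters.} Let $(r_i,\rho_{i,3},\ldots,\rho_{i,7})_{i\geq1}$ run through all rational
tuples with $0<4r<\rho_3<\cdots<\rho_7<1$, each occurring infinitely often.
Put $\rho_{i,1}=\rho_{i,2}=0$ and $\rho_{i,8}=1$. We shall choose integers
\[
\alpha_i=\xi_{i,1}<\xi_{i,2}<\cdots<\xi_{i,7}<\alpha_{i+1}
\]
in this order, with $\alpha_1=2$ and $\xi_{i,2}=\alpha_i+1$. We put
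$n_i:=2^{\alpha_i^2}$ and require that $4n_i\alpha_i$ divide $\alpha_{i+1}$.
Give $\mathcal A_i:=\R[z]/(z^{n_i})$ the $\ell^1$-norm of the coefficients, and
identify its elements with polynomials of degree $<n_i$.
\end{numba}

\begin{numba}
Let $Z:=(1-\cos x)\partial_x$ and $T_i:=2\cos(\alpha_iy)Z$. In the coordinate
$w=\tan(x/2)$, we have $Z=w^2\partial_w$. Expand $f\in C^\omega(\T^2)$ near $x=0$ as
\[
f(x,y)=f(0,y)+\sum_{k\geq0}k!\,f^{[k]}(y)\,w^{k+1}.
\]
Then $(Zf)^{[0]}=0$ and $(Zf)^{[k+1]}=f^{[k]}$. Let $R_i$ be the space of all $f$ such that,
for each $k<n_i$, the Fourier coefficients of $f^{[k]}$ vanish outside
$[-k\alpha_i,k\alpha_i]+4n_i\alpha_i\mathbb Z$. Define
\[
\pi_i\colon R_i\to\mathcal A_i,\qquad
\pi_if:=\sum_{k<n_i}\re\widehat{f^{[k]}}(k\alpha_i)\,z^k.
\]
By Cauchy's estimates, the $k$-th coefficient has modulus at most
\begin{equation}\label{coef}
C_r^{k+1}\|f\|_r/k!,
\end{equation}
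with $C_r$ independent of~$i$. Each $T_l$ preserves~$R_i$. For $k+1<n_i$, the only
frequency among the $(k+1)\alpha_i\pm\alpha_l$ which can occur in $f^{[k]}$ is
$(k+1)\alpha_i-\alpha_i$. Hence
\begin{equation}\label{mod}
\pi_i(T_if)=z\,\pi_if,\qquad\pi_i(T_lf)=0\quad(l\neq i).
\end{equation}
For $P\in\mathcal A_i$, the trigonometric polynomial
$\widetilde P:=P(T_i)(\frac12\sin x)$ lies in~$R_i$, and $\pi_i\widetilde P=P$. Put
\[
D_i:=n_i^{n_i}+e^{\alpha_i}\max_{k<n_i}\|T_i^k\sin x\|_1,\qquad c_i:=e^{-D_i}.
\]
\end{numba}

\begin{numba}
{\bf The Lie algebra and the group.}
Let $\ell_{i,1},\ldots,\ell_{i,7}\colon\R\times\mathcal A_i^2\to\mathcal A_i$ be the linear
maps which send $(a,p,q)$ to
\[
p,\qquad q,\qquad p,\qquad q,\qquad q-p,\qquad q-zp,\qquad p-c_ia,
\]
respectively. Let $\ch$ consist of all analytic vector fields
\begin{equation}\label{form}
Y=\sum_ia_iT_i+\sum_i\sum_{\nu=1}^7e^{-\rho_{i,\nu}\xi_{i,\nu}}
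\cos(\xi_{i,\nu}u)f_{i,\nu}(x,y)\,\partial_v
\end{equation}
with $a_i\in\R$ and $f_{i,\nu}\in R_i$ such that
\begin{equation}\label{con}
\pi_if_{i,\nu}=\ell_{i,\nu}(a_i,p_i,q_i),\quad\mbox{where }
p_i:=\pi_if_{i,1},\ q_i:=\pi_if_{i,2}.
\end{equation}
This is a closed subspace of~$\cg$. We regard $a_i$, $p_i$, $q_i$ and $\ell_{i,\nu}$ as
linear maps on~$\ch$. Since
$[aZ+f\partial_v,a'Z+f'\partial_v]=(aZf'-a'Zf)\partial_v$ for such fields,
(\ref{mod}) shows that $\ch$ is a metabelian subalgebra, with
\begin{equation}\label{bra}
\ell_{i,\nu}([Y,Y'])=z\big(a_i(Y)\ell_{i,\nu}(Y')-a_i(Y')\ell_{i,\nu}(Y)\big).
\end{equation}
Taking Fourier coefficients and using (\ref{coef}), we get
\begin{equation}\label{bds}
\begin{split}
|a_i(Y)|+|p_i(Y)|+|q_i(Y)|&\leq C_r\|Y\|_r,\\
|\ell_{i,\nu}(Y)|&\leq C_re^{-(r-\rho_{i,\nu})\xi_{i,\nu}}\|Y\|_r.
\end{split}
\end{equation}

Consider the diffeomorphisms $(x,y,u,v)\mapsto(\exp(a(y)Z)(x),y,u,v+f)$, where
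$aZ+f\partial_v$ is as in (\ref{form}) and (\ref{con}), except that $c_ia_i$ is replaced by
the class of the power series $c_i(e^{a_iz}-1)/z$. They compose according to
\[
(a,f)\circ(a',f')=(a+a',\,f'+f\circ\exp(a'Z)).
\]
By (\ref{mod}), composition with $\exp(a'Z)$ preserves $R_i$ and induces multiplication by
$e^{a_i'z}$ on~$\mathcal A_i$. So these maps form a metabelian group. It is closed, because $a$
and $f$ depend continuously on the map. The flow of $aZ+f\partial_v$ is
$(ta,\int_0^tf\circ\exp(saZ)\,ds)$, whence the Lie algebra of this group is~$\ch$.
\end{numba}

\begin{la}\label{choice}
The $\xi_{i,\nu}$ can be chosen so that the following holds for all $i$ and $3\leq\nu\leq7$.
We have $\xi_{i,\nu}^3e^{-\rho_{i,\nu}\xi_{i,\nu}}\leq c_i^2$. For each $Y\in\ch$ with
$\|Y\|_{2r_i}\leq1$ and $\ell_{i,\nu}(Y)=0$, there is $Y'\in\ch$ with
\[
\|Y-Y'\|_{r_i}\leq c_i^2,\qquad\|Y'\|_{\rho_{i,\nu+1}/2}\leq\xi_{i,\nu}.
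\]
\end{la}
\begin{proof}
Suppose that all integers before $\xi_{i,\nu}$ are chosen. Let $\mathcal L$ be the space
of fields (\ref{form}) which involve only $a_1,\ldots,a_i$ and indices $(l,\nu')$
lexicographically before $(i,\nu)$, satisfy (\ref{con}) for these indices, and are killed
by~$\ell_{i,\nu}$. This space does not depend on later choices.

Each element of $\mathcal L\cap\cg_{2r_i}$ is a $\|\cdot\|_{r_i}$-limit of trigonometric
polynomials in~$\mathcal L$. Indeed, truncating the Fourier series in $y$ at a high order
preserves~$\mathcal L$. After that, only finitely many continuous linear conditions remain.
We can then truncate in $x$ and restore these conditions by a small correction from a fixed
finite-dimensional space of trigonometric polynomials.

For $Y$ as in the lemma, let $Y^\flat\in\mathcal L$ be obtained by deleting all other terms.
Then $\|Y^\flat\|_{2r_i}\leq Ci$. By compactness, there is a finite set of trigonometric
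polynomials $Y^\circ\in\mathcal L$ which approximates all elements of $\mathcal L$ with this
bound to within $c_i^2/4$ in $\|\cdot\|_{r_i}$. The deleted terms have frequency
$\geq\xi_{i,\nu}$. For large $\xi_{i,\nu}$, we therefore have
$\|Y-Y^\flat\|_{r_i}\leq c_i^2/4$, as well as $\|Y^\circ\|_1+1\leq\xi_{i,\nu}$ and the first assertion.

Complete $Y^\circ$ to $Y'\in\ch$ by adding the terms with
$f_{i,\nu'}=(\ell_{i,\nu'}(Y^\circ))^\sim$ for $\nu<\nu'\leq7$. When we come to choose
$\xi_{i,\nu'}$, we take it so large that these finitely many terms have
$\|\cdot\|_{\rho_{i,\nu'}/2}$-norm $\leq c_i^2/8$. Then $Y'$ is as required.
\end{proof}

\begin{numba}
Suppose that $\ch$ is the Lie algebra of a Lie group. In a chart, the left Maurer--Cartan form
is a family $\omega_Y\in\mathrm{GL}(\ch)$, indexed by an open $0$-neighbourhood $U\sub\ch$, with
$\omega_0=\id$. Both $\omega_YY'$ and $\omega_Y^{-1}Y'$ are smooth in $(Y,Y')$. Put
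\[
\beta(Y,Y'):=(\partial_Y\omega)_0Y',\qquad
\tau(Y,Y',Y''):=(\partial_Y\partial_{Y'}\omega)_0Y''.
\]
The Maurer--Cartan equation and its derivative give
\begin{equation}\label{MC}
\begin{split}
\beta(X,W)-\beta(W,X)&=-[X,W],\\
\tau(X,X,W)-\tau(X,W,X)&=-[\beta(X,X),W]-[X,\beta(X,W)].
\end{split}
\end{equation}

Continuous maps take compact sets to sets bounded in a step. We can therefore choose rational
radii as follows. First take $\rho_7<1$ such that $\beta$ and $\tau$ are bounded from
$\ch_{1/2}$ to $\ch_{2\rho_7}$. Let $\cK\sub U$ be a closed ball of $\ch_{\rho_7}$ around~$0$, and
\[
\cS:=\{\omega_Y,\ \omega_Y^{-1}\colon Y\in\cK\}\cup\{\beta,\tau\}.
\]
For $\nu=6,5,4,3$, take $\rho_\nu<\rho_{\nu+1}$ such that $\cS$ is uniformly bounded from
$\ch_{\rho_{\nu+1}/2}$ to $\ch_{2\rho_\nu}$. Finally, take $r<\rho_3/4$ such that $\cS$ is
uniformly bounded from $\ch_{\rho_3}$ to~$\ch_{2r}$.

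We let $i\to\infty$ through the indices belonging to this tuple, and drop $i$ from the notation.
Constants are independent of~$i$. A quantity is \emph{moderate} if it is $O(D^j)$ for some~$j$,
where vector fields are measured in $\|\cdot\|_{2r}$. We write $O^*(b)$ for $b$ times a
moderate quantity. For moderate $Y\in\ch$ and $3\leq\nu\leq7$, we have
\begin{equation}\label{rigid}
\ell_\nu(Y)=0\quad\Longrightarrow\quad\ell_\nu(S(Y,\ldots,Y))=O^*(c^2),
\end{equation}
uniformly for $S\in\cS$ if $\nu\leq6$, and for $S\in\{\beta,\tau\}$ if $\nu=7$.
To see this, rescale $Y$ and take $Y'$ from Lemma~\ref{choice}. Replacing $Y$ by $Y'$ changes
$\ell_\nu(S(Y,\ldots,Y))$ by $O(c^2)$, by the first line of (\ref{bds}). By the second line,
at radius $2\rho_\nu$, the value for $Y'$ is $O(\xi_\nu^3e^{-\rho_\nu\xi_\nu})=O(c^2)$.

Let $J(a,P,Q)\in\ch$ be the field with $a_i=a$, $f_{i,\nu}=(\ell_\nu(a,P,Q))^\sim$ and no other
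terms. The linear map $J$ has moderate norm. Put
\[
X:=J(1,0,0),\qquad W:=J(0,1,0).
\]
Then $\|X\|_{\rho_7}+\|W\|_{\rho_3}=O(e^\alpha)$. For large $i$ and $|t|\leq e^{-2\alpha}$, we have
$tX\in\cK$, and we define
\[
F_t:=p(\omega_{tX}W)=\sum_{k<n}F_{t,k}z^k,\qquad
\Phi(t):=F_{t,0}F_{t,2}-\tfrac12F_{t,1}^2.
\]
We derive two incompatible estimates for~$\Phi$.
\end{numba}

\begin{numba}
{\bf The upper bound.} Let $S:=\omega_{tX}$, $S_1P:=p(SJ(0,P,0))$ and $S_2Q:=q(SJ(0,0,Q))$.
The following relations hold up to $O^*(c^2)$, for moderate arguments and uniformly in~$t$.
By (\ref{rigid}) for $\nu=3,4$,
\[
p(SY)\equiv S_1p(Y),\qquad q(SY)\equiv S_2q(Y).
\]
Apply (\ref{rigid}) for $\nu=5$ to $J(0,P,P)$, and for $\nu=6$ to $J(0,P,zP)$. This gives
$S_2P\equiv S_1P$ and $S_2(zP)\equiv zS_1P$. As $n$ is moderate, we conclude that $S_1P\equiv F_tP$.
Taking $Y=S^{-1}W$ and $G_t:=p(Y)$, we obtain
\[
F_tG_t=1+O^*(c^2)\quad\mbox{in }\mathcal A.
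\]
By (\ref{coef}), the $k$-th coefficients of $F_t$ and $G_t$ have modulus at most
$e^\alpha C^{k+1}/k!$. For the product of the polynomials and complex $|z|\leq\sqrt n$, it follows that
\[
|F_t(z)G_t(z)-1|\leq n^{n/2}O^*(c^2)+C^2e^{2\alpha}\sum_{k\geq n}\frac{(2C\sqrt n)^k}{k!}
\leq\frac12
\]
for large~$i$. So $F_t$ has no zero in this disc, and $|F_t(0)|\geq e^{-\alpha}/(2C)$.
The real part of $\log(F_t/F_t(0))$ is therefore at most $C\sqrt n$ there. By the
Borel--Carath\'eodory inequality, its coefficient of $z^2$ is $O(n^{-1/2})$.
This coefficient equals $\Phi(t)/F_{t,0}^2$. Thus
\begin{equation}\label{upper}
\Phi(t)=O(e^{2\alpha}2^{-\alpha^2/2})\quad\mbox{uniformly for }|t|\leq e^{-2\alpha}.
\end{equation}
\end{numba}

\begin{numba}
{\bf The lower bound.} Now let $\equiv$ denote equality up to $O^*(c)$.
The numbers $\kappa:=a(\beta(X,X))$ and $\kappa':=a(\tau(X,X,X))$ are moderate.
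By (\ref{rigid}) for $\nu=3$, both $p(\beta(X,X))$ and $p(\tau(X,X,X))$ are $O^*(c^2)$.
Apply (\ref{rigid}) for $\nu=7$ to $X+cW$, expand, and divide by~$c$. We get
\[
p(\beta(X,W)+\beta(W,X))\equiv\kappa,\qquad
p(\tau(X,X,W)+2\tau(X,W,X))\equiv\kappa'.
\]
Combining this with (\ref{MC}) and (\ref{bra}), we find
\[
p(\beta(X,W))\equiv\tfrac12(\kappa-z),\qquad
p(\tau(X,X,W))\equiv\tfrac13(\kappa'-3\kappa z+z^2).
\]
These are the first two $t$-derivatives of $F_t$ at~$0$, and $F_0=1$. Hence
\[
\Phi(0)=0,\qquad\Phi'(0)\equiv0,\qquad\Phi''(0)\equiv\tfrac13-\tfrac14=\tfrac1{12}.
\]
By compactness of~$\cK$, the $j$-th $t$-derivative of $\omega_{tX}W$ is
$O(e^{(j+1)\alpha})$ in a fixed step of~$\ch$, for $j\leq3$. So $\Phi'''(t)=O(e^{5\alpha})$,
and Taylor's formula gives
\[
\Phi(e^{-6\alpha})=\big(\tfrac1{24}+o(1)\big)e^{-12\alpha}.
\]
This contradicts (\ref{upper}) as $\alpha\to\infty$, and Theorem~C is proved. $\,\square$
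\end{numba}

\end{document}
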